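\documentclass[letterpaper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\Pr\left[#1\right]}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}

\title{Sparse random graphs:\\Concentration of the choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $p=o\left(n^{-1/2}(\ln n)^{-4}\right)$ the choice
number of the random graph $\Gnp$ takes one of two consecutive values
with high probability. This is the list coloring analogue, in the
whole of its range, of the 1997 theorem of Alon and Krivelevich on the
chromatic number. Earlier arguments gave two values for the choice
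number only for $p\leq n^{-3/4-\delta}$. The proof rests on a
dichotomy. If no color belongs to almost all the lists, then the graph
can be colored even from lists no longer than its chromatic number. If
some color does belong to almost all the lists, then this one color
suffices to absorb a small set of uncolored vertices.
\end{abstract}

\section{Introduction}
The binomial random graph $\Gnp$ has vertex set $[n]=\{1,\ldots,n\}$,
and each pair of vertices forms an edge with probability $p=p(n)$,
independently of all other pairs. We refer to \cite{JLR} for
background. An event holds \emph{with high probability} (w.h.p.) if its
probability tends to $1$ as $n\to\infty$. All our inequalities are
claimed only for sufficiently large $n$. We write $G[U]$ for the
subgraph of $G$ induced by a set of vertices $U$, $e(U)$ for the number
of its edges, and $\alpha(G)$ and $\chi(G)$ for the independence number
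and the chromatic number of $G$.

The asymptotic value of $\chi(\Gnp)$ was found by Bollob\'as
\cite{Bol88} for dense graphs and by {\L}uczak \cite{Luc91a} for sparse
ones. For sparse graphs this random variable hardly fluctuates at all.
Shamir and Spencer \cite{ShaSpe87} showed that if
$p\leq n^{-1/2-\delta}$ for a constant $\delta>0$, then w.h.p.\ it lies
in an interval of bounded length. {\L}uczak \cite{Luc91b} reduced the
interval to two values for $p\leq n^{-5/6-\delta}$, and two values
were later shown to suffice throughout the range of Shamir and Spencer.

\begin{thm}[Alon and Krivelevich \cite{AloKri97}]\label{t:AK}
For every constant $\delta>0$ and $p\leq n^{-1/2-\delta}$ there is an
integer $t=t(n,p)$ such that w.h.p.\ $\chi(\Gnp)\in\{t,t+1\}$.
\end{thm}

For later work on larger $p$ see \cite{SurWar24} and
\cite[Section 1.1]{GuoWan26}. Some upper bound on $p$ is needed, since
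Heckel \cite{Hec21} proved that no interval of bounded length works for
$p=1/2$.

This paper concerns list coloring, which was introduced by Vizing
\cite{Viz76} and by Erd\H{o}s, Rubin and Taylor \cite{ERT79}. Given a
list of colors $L(v)$ for each vertex $v$, an \emph{$L$-coloring} is a
proper coloring in which every vertex gets a color from its own list. A
graph $G$ is \emph{$t$-choosable} if it has an $L$-coloring whenever
all lists have at least $t$ colors. The least such $t$ is the
\emph{choice number} $\ch(G)$. Clearly $\ch(G)\geq\chi(G)$.

The typical size of $\ch(\Gnp)$ is by now well understood. Kahn (see
\cite{Alo93}) proved that it is $(1+o(1))\chi(\Gnp)$ for $p=1/2$. Alon,
Krivelevich and Sudakov \cite{AKS99} found its order of magnitude for
$2<np\leq n/2$, and conjectured that Kahn's conclusion holds whenever
$np\to\infty$. After progress in \cite{Kri00,KriVu01,KSVW03}, Wang and
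Zeng \cite{WanZen26} proved this conjecture. Guo and Wang
\cite{GuoWan26} then showed that the two parameters differ by
$O(np/\ln^2(np))$ when $p$ is bounded away from $1$.

Less is known about concentration. The arguments of
\cite{ShaSpe87,Luc91b} can be adapted to lists (cf.\ \cite{AloKri97}).
They place $\ch(\Gnp)$ in an interval of bounded length for
$p\leq n^{-1/2-\delta}$, and on two values for $p\leq n^{-3/4-\delta}$.
To get two values one encloses about $\sqrt n$ exceptional vertices in
a small set in which no outside vertex has two neighbors, and this step
breaks down beyond $p=n^{-3/4}$. Alon and Krivelevich pass this barrier
by moving many neighbors of the exceptional vertices to one new color.
With lists no such color need exist, because lengthening every list by
one may give different vertices different colors. As far as we know,
whether Theorem \ref{t:AK} holds for the choice number has remained
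open. We show that it does, in a slightly wider range.

\begin{thm}\label{t:main}
For every $p=o\left(n^{-1/2}(\ln n)^{-4}\right)$ there is an integer
$t=t(n,p)$ such that w.h.p.
\begin{equation*}
\ch(\Gnp)\in\{t,t+1\}.
\end{equation*}
\end{thm}

Two values cannot be replaced by one for all $p$, as
$\Prob{\ch(\Gnp)\leq t}$ is continuous in $p$. However, the continuity
argument of \cite{AloKri97} now shows that each prescribed value is
the only typical one for a suitable $p$.

\begin{cor}\label{c:onepoint}
For every sequence of positive integers
$r=r(n)=o\left(\sqrt n/\ln^5n\right)$ there is $p=p(n)$ such that
w.h.p.\ $\ch(\Gnp)=r$.
\end{cor}

The proof of Theorem \ref{t:main} has two main parts. Proposition
\ref{p:far} shows that the only list assignments which can cause
trouble are those in which some color is missing from just a small
multiple of $n/\ln n$ lists. Proposition \ref{p:near} shows that such a
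color can take the place of the new color of \cite{AloKri97}, even if
it is unavailable at all the exceptional vertices and all their
neighbors.

Section \ref{s:prelim} collects the tools that we quote. In Section
\ref{s:structure} we establish the properties of $\Gnp$ that we need,
the main one being a precise lower bound on the independence number of
every large induced subgraph. Theorem \ref{t:main} and Corollary
\ref{c:onepoint} are proved in Section \ref{s:proof}, and Section
\ref{s:conclusion} contains some remarks and questions.

\section{Preliminaries}\label{s:prelim}
\subsection{Degeneracy and partial colorings}
Suppose that every nonempty subgraph of $G$ has a vertex of degree at
most $D$. Removing such vertices one at a time and coloring them in the
reverse order shows that $\ch(G)\leq D+1$. We will use this fact, and
the bound $\alpha(G)\geq|V(G)|/\ch(G)$, without comment. A
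\emph{partial $L$-coloring} of $G$ is an $L$-coloring of an induced
subgraph of $G$. The remaining vertices are called \emph{uncolored}.

\subsection{Concentration inequalities}
If $X$ is binomial or hypergeometric with mean $\mu$, then for $x>0$
and $0<\varepsilon\leq1$ we have (see \cite[Section 2.1]{JLR})
\begin{align}
\Prob{X\geq x}&\leq(e\mu/x)^x,\label{e:tail}\\
\Prob{|X-\mu|\geq\varepsilon\mu}&\leq2e^{-\varepsilon^2\mu/3}.\label{e:chernoff}
\end{align}
The next statement is the Azuma--Hoeffding inequality for the vertex
exposure martingale.

\begin{thm}[see {\cite[Section 2.4]{JLR}}]\label{t:azuma}
Let $Y$ be a function of $\Gnp$ which changes by at most $1$ when the
edges at a single vertex are altered. Then for every $x>0$, each of the
events $Y\geq\Exp{Y}+x\sqrt n$ and $Y\leq\Exp{Y}-x\sqrt n$ has
probability at most $e^{-x^2/2}$.
\end{thm}

We also need a bound that takes variances into account. We use the
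following form of Talagrand's inequality for maxima of sums.

\begin{thm}[Klein and Rio {\cite[Theorems 1.1 and 1.2]{KleRio05}}]\label{t:KR}
Let $\xi_1,\ldots,\xi_m$ be independent random variables and let $\mT$
be a finite set. For $T\in\mT$ and $1\leq i\leq m$ let $g_{T,i}$ be a
function with values in $[-1,1]$ such that $\Exp{g_{T,i}(\xi_i)}=0$.
Put
\begin{equation*}
\Psi=\max_{T\in\mT}\sum_{i}g_{T,i}(\xi_i),\qquad
\sigma=2\Exp{\Psi}+\max_{T\in\mT}\sum_{i}\Exp{g_{T,i}(\xi_i)^2}.
\end{equation*}
Then for every $x>0$,
\begin{equation*}
\Prob{|\Psi-\Exp{\Psi}|\geq x}\leq2\exp\left(-\frac{x^2}{2\sigma+3x}\right).
\end{equation*}
\end{thm}

\section{Some structural properties of $\Gnp$}\label{s:structure}
From now on $d=np$. Except in Lemma \ref{l:verysparse}, we assume in
this section that $n^{1/7}\leq d\leq n^{1/2}$. We fix a constant
$0<\eta<1$ and put
\begin{equation}\label{e:params}
\ell=\ln d,\qquad\lambda=\ln\frac{d}{2\ell},\qquad
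k=\left\lceil\frac{d}{2(\lambda+\eta)}\right\rceil.
\end{equation}
Note that $\ell=\Theta(\ln n)$, that $1/p\geq\sqrt n$, and that
$\frac{d}{2\ell}\leq k=(1+o(1))\frac{d}{2\ell}$.

\subsection{Independent sets in large subsets of vertices}
Frieze \cite{Fri90} determined $\alpha(\Gnp)$ up to an error of
$o(1/p)$. We need his lower bound, with the same accuracy, in all large
induced subgraphs at once. Uniform bounds appear in \cite{WanZen26},
with error $o(\ell/p)$, and in \cite[Theorem 1.2]{GuoWan26}, with error
$O(1/p)$ for sets of linear size. For our purpose the constant in
front of $1/p$ has to be small.

\begin{lem}\label{l:indep}
W.h.p.\ every set $W$ of at least $n/\ell^{10}$ vertices of $\Gnp$
contains an independent set of size at least
\begin{equation}\label{e:indep}
\frac2p\left(\lambda+1-\eta+\ln\frac{|W|}{n}\right).
\end{equation}
\end{lem}

As in \cite{Fri90}, we combine a weak second moment bound with a
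concentration inequality. To make the failure probability small enough
we look for many independent sets that share few pairs, an idea which
goes back to \cite{Bol88}. Guo and Wang \cite{GuoWan26} likewise
minimize the number of edges inside a family of candidate sets. Their
sets are disjoint, whereas ours cover each vertex many times.

\begin{proof}
Fix $W$ with $N=|W|\geq n/\ell^{10}$. It suffices to show that the
claim fails for $W$ with probability $o(2^{-n})$, uniformly in $W$. Put
\begin{equation*}
a=\lambda+1+\ln\frac Nn=\ln\frac{eNp}{2\ell},\qquad
s=\left\lfloor\frac2p\left(a-\frac\eta2\right)\right\rfloor,\qquad
R=\lceil d\ell^4\rceil,
\end{equation*}
and $p'=-\ln(1-p)=p+O(p^2)$. Since $(1-o(1))\ell\leq a\leq\ell$, we
have
\begin{equation}\label{e:sbounds}
\frac\ell p\leq s\leq\frac{2\ell}p,\qquad
\frac sN\leq\frac{2\ell^{11}}d,\qquad
\ln\frac{eN}{s}\geq a,\qquad p's^2\leq\frac{5\ell^2}p.
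\end{equation}
Let $\mT$ be the family of all sequences $T=(I_1,\ldots,I_R)$ of
$s$-subsets of $W$ such that
\begin{itemize}
\item[(T1)] every vertex lies in at most $\ell^{16}$ of the sets;
\item[(T2)] every pair of vertices lies in at most $\ell$ of the sets;
\item[(T3)] $|I_i\cap I_j|\leq s/\sqrt d$ for all $i\neq j$.
\end{itemize}
If the sets are chosen independently and uniformly, the three
quantities bounded here have means at most $4\ell^{15}$,
$8\ell^{26}/d$ and $2\ell^{11}s/d$, respectively. Also
$s/\sqrt d\geq n^{1/4}$. By \eqref{e:tail} and the union bound, $\mT$
contains at least half of all $\binom Ns^R$ sequences. We study the
random variable
\begin{equation*}
F=\min_{T\in\mT}\sum_{j=1}^Re(I_j).
\end{equation*}
Our first goal is the bound
\begin{equation}\label{e:Fzero}
\Prob{F=0}\geq\frac14\exp\left(-\frac{R}{p\ell^4}\right).
\end{equation}

Let $H(T)$ be the set of pairs contained in some member of $T$, and let
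$A_T$ be the event that none of these pairs is an edge. Then
$\Prob{A_T}=e^{-p'|H(T)|}$. Define
\begin{equation*}
X=\binom Ns^{-R}\sum_{T\in\mT}\frac{\mathbf 1_{A_T}}{\Prob{A_T}}.
\end{equation*}
We have $\Exp X\geq1/2$, and $X>0$ exactly when $F=0$. For
$T'=(I'_1,\ldots,I'_R)$,
\begin{equation*}
\frac{\Prob{A_T\cap A_{T'}}}{\Prob{A_T}\Prob{A_{T'}}}
=e^{p'|H(T)\cap H(T')|}
\leq\prod_{i=1}^R\exp\Bigg(\frac{p'}2\sum_{j=1}^R|I'_i\cap I_j|^2\Bigg).
\end{equation*}
Summing the right side over all sequences $T'$, whether in $\mT$ or
not, gives
\begin{equation*}
\Exp{X^2}\leq\max_{T\in\mT}\Phi(T)^R,\qquad\text{where}\quad
\Phi(T)=\mathbf E_I\exp\Bigg(\frac{p'}2\sum_{j=1}^R|I\cap I_j|^2\Bigg)
\end{equation*}
and $I$ is a uniformly random $s$-subset of $W$. As
$\Prob{X>0}\geq\Exp X^2/\Exp{X^2}$, the bound \eqref{e:Fzero} will
follow if we show that $\Phi(T)\leq\exp(1/(p\ell^4))$ for all
$T\in\mT$.

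Fix $T\in\mT$ and put $\gamma=\ell^{-23}$. Given $I$, let
$y_j=|I\cap I_j|$ and $Q=\{j:y_j\geq2\gamma s\}$. By (T1) we have
$\sum_jy_j\leq\ell^{16}s$. Hence $|Q|\leq\ell^{39}$ and
$\sum_{j\notin Q}y_j^2\leq2\ell^{-7}s^2$. For $j\in Q$ let
\begin{equation*}
I_j^Q=I_j\setminus\bigcup_{i\in Q\setminus\{j\}}I_i,\qquad z_j=|I\cap I_j^Q|.
\end{equation*}
By (T3), $y_j-z_j\leq\ell^{39}s/\sqrt d$. Thus $z_j\geq\gamma s$, and
$\sum_{j\in Q}(y_j^2-z_j^2)\leq2\ell^{78}s^2/\sqrt d\leq2\ell^{-7}s^2$.
Together with \eqref{e:sbounds} this yields
\begin{equation}\label{e:heavy}
\frac{p'}2\sum_{j=1}^Ry_j^2\leq\frac{10}{p\ell^5}+\frac{p'}2\sum_{j\in Q}z_j^2.
\end{equation}
Write $(s)_z=s(s-1)\cdots(s-z+1)$. The sets $I_j^Q$ are disjoint, and
$(s-i)/(N-i)$ decreases with $i$. Therefore a given outcome
$(Q,(z_j)_{j\in Q})$ occurs with probability at most
\begin{equation*}
\frac{(s)_{\sum z_j}}{(N)_{\sum z_j}}\prod_{j\in Q}\binom s{z_j}
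\leq\prod_{j\in Q}\binom s{z_j}\frac{(s)_{z_j}}{(N)_{z_j}}.
\end{equation*}
By \eqref{e:heavy}, this outcome contributes at most
$e^{10/(p\ell^5)}\prod_{j\in Q}\varphi(z_j)$ to $\Phi(T)$, where
\begin{equation*}
\varphi(z)=\binom sz^2\frac{z!}{(N)_z}\,e^{p'z^2/2}.
\end{equation*}

We claim that $\varphi(z)\leq1$ for $\gamma s\leq z\leq s$. In this
range $z\to\infty$ and $z=o(N)$. Writing $z=\theta s$, we get from
Stirling's formula, \eqref{e:sbounds} and the definition of $s$ that
\begin{equation*}
\frac{\ln\varphi(z)}z\leq\frac2z\ln\binom sz-(1-\theta)a-\frac{\theta\eta}2+o(1).
\end{equation*}
If $\theta\leq1-\ell^{-1/2}$, the first term on the right is at most
$2\ln(e/\gamma)=O(\ln\ell)$, while $(1-\theta)a\geq\sqrt\ell/2$. If
$\theta>1-\ell^{-1/2}$, the first term is $o(1)$, so the right side is
at most $-\eta/2+o(1)$. This proves the claim. The number of outcomes
is at most $(Rs+1)^{\ell^{39}}=e^{O(\ell^{40})}$, and hence
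\begin{equation*}
\Phi(T)\leq\exp\left(\frac{10}{p\ell^5}+O(\ell^{40})\right)\leq\exp\left(\frac1{p\ell^4}\right).
\end{equation*}
This establishes \eqref{e:Fzero}.

We turn to the concentration of $F$. For a pair $\pi\subseteq W$, let
$\xi_\pi$ be the indicator that $\pi$ is an edge, and let $m_T(\pi)$ be
the number of members of $T$ containing $\pi$. By (T2), the functions
$g_{T,\pi}(\xi)=m_T(\pi)(p-\xi)/\ell$ satisfy the conditions of Theorem
\ref{t:KR}. The number
\begin{equation*}
M=p\sum_\pi m_T(\pi)=pR\binom s2\leq\frac{2R\ell^2}p
\end{equation*}
does not depend on $T$, so $\Psi=(M-F)/\ell\leq M/\ell$. Moreover
$\sum_\pi\Exp{g_{T,\pi}(\xi_\pi)^2}\leq M/\ell$, again by (T2). Hence
$\sigma\leq6R\ell/p$. Theorem \ref{t:KR} with $x=\eta R/(4p\ell)$
gives
\begin{equation}\label{e:Fconc}
\Prob{|F-\Exp F|\geq\frac{\eta R}{4p}}\leq2\exp\left(-\frac{\eta^2R}{208\,p\ell^3}\right).
\end{equation}
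Since $R/(p\ell^4)\geq n$, the right side is $o(2^{-n})$, and it is
also smaller than the right side of \eqref{e:Fzero}. The latter fact
forces $\Exp F<\eta R/(4p)$. By \eqref{e:Fconc}, then, with probability
$1-o(2^{-n})$ we have $F<\eta R/(2p)$. In that case some $s$-subset of
$W$ spans fewer than $\eta/(2p)$ edges. Deleting an endpoint of each
leaves an independent set of size at least
$s-\frac{\eta}{2p}\geq\frac2p(a-\eta)$.
\end{proof}

\subsection{Other structural properties of $\Gnp$}
The remaining estimates are first moment calculations.

\begin{lem}\label{l:lower}
$\Prob{\chi(\Gnp)<k}\leq e^{-\eta n/2}$.
\end{lem}
\begin{proof}
Let $j=k-1$. Then $d/(2j)\geq\lambda+\eta$ and
$\ln j\leq\ln\frac d{2\lambda}=\lambda+o(1)$. Each map $[n]\to[j]$ has
at least $n^2/(2j)-n/2$ monochromatic pairs. So the expected number of
proper $j$-colorings is at most
$\exp\left(n\ln j-\frac{nd}{2j}+\frac d2\right)\leq e^{-(\eta-o(1))n}$.
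\end{proof}

\begin{lem}\label{l:edges}
W.h.p.\ $\Gnp$ has the following properties.\\
{\rm(a)} All degrees are at most $2d$, and any two distinct vertices
have at most $\ell$ common neighbors.\\
{\rm(b)} Every set of $u$ vertices spans at most $u(4pu+\ell^2)$ edges.\\
{\rm(c)} Every set $B$ with $|B|\leq\frac n{200\ell}$ contains at most
$|B|\ell^3/d$ vertices that have at least $\frac d{10\ell}$ neighbors
in $B$.
\end{lem}
\begin{proof}
The bound on the degrees follows from \eqref{e:chernoff}. The number of
common neighbors of two vertices has mean at most $np^2\leq1$, so by
\eqref{e:tail} it exceeds $\ell$ with probability at most
$(e/\ell)^\ell=o(n^{-2})$. This proves (a).

For (b), the number $x=u(4pu+\ell^2)$ is at least eight times the
expected number of edges in a given $u$-set. By \eqref{e:tail}, that
set violates (b) with probability at most $(e/8)^x\leq e^{-u\ell^2}$,
and $\sum_{u\geq1}n^ue^{-u\ell^2}=o(1)$.

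For (c), fix $A\subseteq B$ with $|B|\leq n/(200\ell)$ and
$|A|>|B|\ell^3/d$. If every vertex of $A$ has at least $d/(10\ell)$
neighbors in $B$, then at least $x=|A|d/(20\ell)$ edges inside $B$ meet
$A$. The expected number of such edges is at most $|A||B|p\leq x/10$.
By \eqref{e:tail}, the probability of this event is at most
$e^{-x}\leq e^{-|B|\ell^2/20}$. There are at most $(2n)^u$ pairs
$(A,B)$ with $|B|=u$, and $\sum_{u\geq1}(2ne^{-\ell^2/20})^u=o(1)$.
\end{proof}

\begin{lem}\label{l:verysparse}
If $d\leq n^{1/7}$, then w.h.p.\ every set of $u$ vertices of $\Gnp$,
where $1\leq u\leq\sqrt n\ln n$, spans fewer than $3u/2$ edges.
\end{lem}
\begin{proof}
By \eqref{e:tail}, the probability that some set of size $u$ violates
the claim is at most
\begin{equation*}
\left(\frac{en}u\right)^u\left(\frac{eup}3\right)^{3u/2}
\leq\left(enu^{1/2}p^{3/2}\right)^u\leq\left(en^{-1/28}\sqrt{\ln n}\right)^u.
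\end{equation*}
The sum over $u\geq1$ is $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
Choose $\omega=\omega(n)\to\infty$ so slowly that
\begin{equation}\label{e:omega}
\omega\leq\ln\ln n\qquad\text{and}\qquad\omega p\sqrt n\ln^4n\to0.
\end{equation}
Let $t$ be the least integer such that
\begin{equation}\label{e:tdef}
\Prob{\ch(\Gnp)\leq t}>e^{-\omega^2/2}.
\end{equation}
By minimality, w.h.p.\ $\ch(\Gnp)\geq t$. It remains to show that
w.h.p.\ $\Gnp$ is $(t+1)$-choosable. We begin with the martingale
argument of \cite{ShaSpe87}, in the form used in
\cite{Luc91b,AloKri97}.

\begin{lem}\label{l:S}
W.h.p.\ $G=\Gnp$ has a set $S$ of at most $2\omega\sqrt n$ vertices
such that $G-S$ is $t$-choosable.
\end{lem}
\begin{proof}
Let $Y$ be the least size of a set whose removal leaves a
$t$-choosable graph. Altering the edges at one vertex changes $Y$ by at
most $1$, since that vertex can be added to the set. By
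\eqref{e:tdef}, $\Prob{Y=0}>e^{-\omega^2/2}$, so Theorem \ref{t:azuma}
gives $\Exp Y<\omega\sqrt n$. Applying the theorem again, we get
$\Prob{Y\geq2\omega\sqrt n}\leq e^{-\omega^2/2}$.
\end{proof}

By passing to subsequences we may treat the cases $d<n^{1/7}$ and
$d\geq n^{1/7}$ separately. The first is covered by {\L}uczak's
argument \cite{Luc91b}, which we include for completeness. If $t=1$,
then \eqref{e:tdef} gives $p=O(\omega^2/n^2)$. So w.h.p.\ no two edges
meet, and the graph is $2$-choosable. Now let $t\geq2$, and let $G$ and
$S$ be as in Lemmas \ref{l:verysparse} and \ref{l:S}. We may assume
that $S\neq\emptyset$. Start with $U=S$, and repeatedly add to $U$ a
vertex having at least two neighbors in it. This stops in fewer than
$3|S|$ steps, since otherwise some $4|S|$ vertices would span at least
$6|S|$ edges. By Lemma \ref{l:verysparse} every nonempty subgraph of
$G[U]$ has a vertex of degree at most $2$. Given lists of size
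$t+1\geq3$, we can therefore color $U$ first. Each other vertex loses
at most one color, and $G-U$ is $t$-choosable, so the coloring extends
to $G$.

From here on $d\geq n^{1/7}$. We use the notation \eqref{e:params} with
$\eta=1/3000$. Lemma \ref{l:lower} and \eqref{e:tdef} show that
\begin{equation}\label{e:tk}
t\geq k\geq\frac d{2\ell}.
\end{equation}
Let $\Gamma(n,p)$ be the family of graphs $G$ on $[n]$ with the
following properties.
\begin{enumerate}
\item\label{G:indep} For every $W$ with $|W|\geq n/\ell^{10}$, the
number $\alpha(G[W])$ is at least \eqref{e:indep}.
\item\label{G:degen} For every $U$ we have
$\ch(G[U])\leq8p|U|+2\ell^2+1$.
\item\label{G:deg} All degrees are at most $2d$, and any two distinct
vertices have at most $\ell$ common neighbors.
\item\label{G:peel} Every $B$ with $|B|\leq\frac n{200\ell}$ contains
at most $|B|\ell^3/d$ vertices that have at least $\frac d{10\ell}$
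neighbors in $B$.
\end{enumerate}
By Lemmas \ref{l:indep} and \ref{l:edges}, w.h.p.\
$\Gnp\in\Gamma(n,p)$. Finally, put
\begin{equation*}
h=\begin{cases}3&\text{if }d\geq n^{2/5},\\8&\text{otherwise,}\end{cases}
\qquad K=(20\ell)^h.
\end{equation*}
The rest of the proof consists of two deterministic propositions.

\begin{prop}\label{p:far}
Let $G\in\Gamma(n,p)$, and let $L$ assign at least $k$ colors to each
vertex. If every color is missing from at least $7\eta n/\ell$ lists,
then $G$ has an $L$-coloring.
\end{prop}

\begin{prop}\label{p:near}
Let $G\in\Gamma(n,p)$, and let $L$ assign at least $t+1$ colors to each
vertex, where $t\geq\frac d{2\ell}$. Suppose that $G-S$ is
$t$-choosable for a set $S$ with $K|S|\leq\frac n{800d\ell}$. If some
color is missing from at most $\frac n{400\ell}$ lists, then $G$ has an
$L$-coloring.
\end{prop}

These imply the theorem. Indeed, for the set $S$ of Lemma \ref{l:S},
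\begin{equation*}
K|S|\cdot\frac{d\ell}n=O\left(\omega p\sqrt n\,\ell^{h+1}\right)=o(1).
\end{equation*}
Here we use \eqref{e:omega} if $h=3$, and $p\sqrt n<n^{-1/10}$ if
$h=8$. Since \eqref{e:tk} holds and $7\eta<1/400$, w.h.p.\ every
assignment of lists of size $t+1$ is covered by one of the two
propositions.

\medskip
For Proposition \ref{p:far} we give the colors, one after another, to
large independent sets, as in Kahn's argument \cite{Alo93} and in
\cite{KriVu01}. With identical lists of size $k$ this would cover all
but about $2\eta n/\ell$ vertices. The point is that the size of a
color class depends very little on how many lists contain the color.
Differences between the lists therefore supply additional color classes
of almost full size, and these make up the deficit.

\begin{proof}[Proof of Proposition \ref{p:far}]
Shortening the lists preserves the hypothesis, so assume that all lists
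have exactly $k$ colors. For vertices $u,v$ put
\begin{equation*}
\rho(u,v)=\frac{|L(v)\setminus L(u)|}k\in[0,1].
\end{equation*}
For nonempty sets $A,A'$ let $\rho(A,A')$ be the average of $\rho(u,v)$
over $u\in A$ and $v\in A'$. Each color of $L(v)$ is missing from at
least $7\eta n/\ell$ lists, so
\begin{equation}\label{e:far}
\sum_{u\in[n]}\rho(u,v)\geq\frac{7\eta n}\ell\qquad\text{for every }v.
\end{equation}

Let $J=\lceil\ell^2\rceil$ and $q=(1-\ell^{-2})k/J$. Distribute the
colors independently and uniformly among sets $C_1,\ldots,C_J$. We have
$|L(u)\cup L(v)|=k(1+\rho(u,v))$. By \eqref{e:chernoff} and the union
bound, there is an outcome in which
\begin{equation}\label{e:batches}
|(L(u)\cup L(v))\cap C_j|\geq q(1+\rho(u,v))
\end{equation}
for all $j$ and all $u,v$, including $u=v$. Fix such an outcome.

We color in rounds $j=1,\ldots,J-1$. In round $j$ we go through the
colors $c\in C_j$ in any order. We give $c$ to a largest independent
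set (possibly empty) among the uncolored vertices whose lists contain
$c$. Let $D_j$ be the set of vertices colored in round $j$, let $W_j$
be the set still uncolored after it, and let $W=W_{J-1}$. If
$|W|\leq n/\ell^4$, then $\ch(G[W])\leq9d/\ell^4<q$ by Property
\ref{G:degen}, and we finish with the unused colors of $C_J$. So assume
that $|W|>n/\ell^4$. We will contradict \eqref{e:far}.

Put $b=\ell/p$ and
\begin{equation*}
a_j=\frac2p\left(\lambda+1-\eta+\ln\frac{|W_j|}n\right).
\end{equation*}
Then $(2-o(1))b\leq a_j\leq2b$ and $qa_j=(1+o(1))n/J$, uniformly in
$j$. We claim that for $1\leq j\leq J-1$ and every $A\subseteq W_j$
with $|A|\geq n/\ell^4$,
\begin{equation}\label{e:gain}
|D_j|\geq qa_j+qb\,\rho(A,W).
\end{equation}

For $c\in C_j$ let $X_c=\{v\in W_j:c\in L(v)\}$ and $x_c=|X_c|/|W_j|$.
Let $y_c$ be the proportion of pairs $(u,v)\in A\times W$ for which
$c\in L(u)\cup L(v)$. All of $X_c$ was uncolored when $c$ was
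considered, so at least $\alpha(G[X_c])$ vertices received $c$. By
\eqref{e:batches} we have $\sum_{c\in C_j}x_c\geq q$ and
$\sum_{c\in C_j}y_c\geq q(1+\rho(A,W))$. Thus \eqref{e:gain} follows by
summation from the inequality
\begin{equation}\label{e:onecolor}
\alpha(G[X_c])\geq(a_j-b)x_c+by_c.
\end{equation}
To prove \eqref{e:onecolor}, suppose first that
$|X_c|\geq n/\ell^{10}$. Then $\ell^{-10}\leq x_c\leq1$, and by
convexity $\ln(1/x_c)\leq11(1-x_c)\ln\ell$. Property \ref{G:indep}
gives
\begin{equation*}
\alpha(G[X_c])\geq a_j-\frac2p\ln\frac1{x_c}
\geq a_j-(a_j-b)(1-x_c)=(a_j-b)x_c+b,
\end{equation*}
which suffices as $y_c\leq1$. Suppose next that $|X_c|<n/\ell^{10}$.
Property \ref{G:degen} gives $\alpha(G[X_c])\geq|X_c|\ell^{10}/(9d)$.
Both $A$ and $W$ are subsets of $W_j$ of size at least $n/\ell^4$, so
$x_c\leq|X_c|\ell^4/n$ and $y_c\leq2|X_c|\ell^4/n$. The right side of
\eqref{e:onecolor} is therefore at most $3|X_c|\ell^5/d$. This proves
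\eqref{e:onecolor}, and with it \eqref{e:gain}.

Taking $A=W$ in \eqref{e:gain} shows that the surplus $g_j=|D_j|-qa_j$
is nonnegative. In particular $|D_j|\geq(1-o(1))n/J$ for every $j$, and
hence $|W_j|\geq(1-o(1))(J-1-j)n/J$ for $j\leq J-2$. It follows that
\begin{equation*}
\sum_{j=1}^{J-1}\ln\frac{|W_j|}n\geq\ln\frac{(J-2)!}{J^{J-2}}-o(J)-4\ln\ell=-(1+o(1))J.
\end{equation*}
As $\lambda=o(J)$ and $\lambda=o(\ell^2)$, we obtain
\begin{equation}\label{e:base}
\sum_{j=1}^{J-1}qa_j\geq\frac{2qJ}p(\lambda-\eta-o(1))=\frac{2k}p(\lambda-\eta-o(1)).
\end{equation}
Now $2k/p\geq n/(\lambda+\eta)$, and the sets $D_1,\ldots,D_{J-1},W$
partition $[n]$. Therefore
\begin{equation}\label{e:deficit}
\Delta:=|W|+\sum_{j=1}^{J-1}g_j=n-\sum_{j=1}^{J-1}qa_j\leq(2\eta+o(1))\frac n\ell.
\end{equation}

For $2\leq j\leq J-1$ we may apply \eqref{e:gain} to round $j-1$ with
$A=D_j$. This gives $qb\,\rho(D_j,W)\leq g_{j-1}$. Since $a_j\leq2b$
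and $\rho\leq1$,
\begin{equation*}
|D_j|\,\rho(D_j,W)\leq qa_j\,\rho(D_j,W)+g_j\leq2g_{j-1}+g_j.
\end{equation*}
For the two remaining parts $D_1$ and $W$ we use only $\rho\leq1$.
Summing over all parts, and using $qa_1=O(n/\ell^2)$ and
\eqref{e:deficit}, we get
\begin{equation*}
n\,\rho([n],W)\leq qa_1+3\Delta\leq(6\eta+o(1))\frac n\ell.
\end{equation*}
Averaging \eqref{e:far} over $v\in W$ shows that the left side is at
least $7\eta n/\ell$, a contradiction.
\end{proof}

For Proposition \ref{p:near}, let $c^*$ be a color missing from at most
$n/(400\ell)$ lists. The basic move comes from \cite{AloKri97}: a
vertex takes a color $c$, and its neighbors of color $c$ switch to
$c^*$. In our setting some of these neighbors may be unable to use
$c^*$, and they must then make the same move themselves. We rank the
vertices so that this recursion has depth at most $h$.

\begin{lem}\label{l:insert}
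Let $G$ and $L$ be as in Proposition \ref{p:near}. Let $f$ be a partial
$L$-coloring which uses $c^*$ at most $\frac n{800d\ell}$ times, and
let $v$ be uncolored. Then there is a partial $L$-coloring which colors
exactly $v$ and the vertices colored by $f$, and which uses $c^*$ at
most $K$ more times than $f$ does.
\end{lem}
\begin{proof}
Let $B_0$ consist of the vertices whose list misses $c^*$ and the
vertices having a neighbor of color $c^*$ under $f$. By Property
\ref{G:deg},
\begin{equation*}
|B_0|\leq\frac n{400\ell}+2d\cdot\frac n{800d\ell}=\frac n{200\ell}.
\end{equation*}
Let $B_{i+1}$ be the set of vertices of $B_i$ with at least
$d/(10\ell)$ neighbors in $B_i$. Property \ref{G:peel} gives
$|B_i|\leq n(\ell^3/d)^i$. Thus $|B_{h-1}|\leq n^{1/5}\ell^6$ if $h=3$,
and $|B_{h-1}|\leq\ell^{21}$ if $h=8$. In both cases
$|B_{h-1}|<d/(10\ell)$, so $B_h=\emptyset$.

Define the \emph{rank} of a vertex $u$ by
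$r(u)=\min\{i:u\notin B_i\}\leq h$. Ranks stay fixed for the rest of
the proof. A vertex of rank $r\geq1$ lies in $B_{r-1}\setminus B_r$, so
it has fewer than $d/(10\ell)$ neighbors of rank at least $r$.

If $r(v)=0$, give $v$ the color $c^*$. Otherwise we modify the coloring
in steps. We keep a set $P$ of uncolored vertices of positive rank
which are waiting for a color, and the set $Z$ of vertices which have
received $c^*$ in these steps. Initially $P=\{v\}$ and $Z=\emptyset$.
After each step we will have a partial $L$-coloring and
\begin{equation}\label{e:invariant}
|Z|+\sum_{u\in P}(20\ell)^{r(u)}\leq K.
\end{equation}

While $P\neq\emptyset$, take $u\in P$. Let $N_c$ be the set of
neighbors of $u$ that currently have color $c$. Choose
$c\in L(u)\setminus\{c^*\}$ such that
\begin{itemize}
\item[(i)] all vertices of $N_c$ have rank less than $r(u)$;
\item[(ii)] $|N_c|\leq20\ell$;
\item[(iii)] no vertex of $N_c$ has a neighbor in $Z$.
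\end{itemize}
Condition (i) excludes fewer than $d/(10\ell)$ colors. As $u$ has
degree at most $2d$, condition (ii) excludes at most $d/(10\ell)$
colors. Since $u\notin Z$, it has at most $\ell$ common neighbors with
each vertex of $Z$, so by \eqref{e:invariant} condition (iii) excludes
at most $\ell K$ colors. A suitable $c$ exists because
\begin{equation*}
1+\frac d{5\ell}+\ell K<\frac d{2\ell}\leq|L(u)|.
\end{equation*}
Give $u$ the color $c$ and remove it from $P$. Recolor the vertices of
rank $0$ in $N_c$ with $c^*$ and add them to $Z$. Uncolor the other
vertices of $N_c$ and add them to $P$.

No neighbor of $u$ has color $c$ now. The vertices that have just
received $c^*$ lie outside $B_0$, so they have $c^*$ in their lists and
have no neighbor in $f^{-1}(c^*)$. By (iii) they have no neighbor among
the earlier members of $Z$. They are pairwise nonadjacent, since they
all had color $c$. Hence we still have a partial $L$-coloring. By (i)
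and (ii), the term $(20\ell)^{r(u)}$ in \eqref{e:invariant} has been
replaced by at most $20\ell$ contributions, each at most
$(20\ell)^{r(u)-1}$. So \eqref{e:invariant} persists.

For the same reason $\sum_{u\in P}(21\ell)^{r(u)}$ drops by at least
$1$ in every step, and the process ends with $P=\emptyset$. At that
point the colored vertices are exactly $v$ and those colored by $f$,
and $|Z|\leq K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:near}]
The lists $L(v)\setminus\{c^*\}$ have at least $t$ colors, so $G-S$ has
an $L$-coloring that does not use $c^*$. Apply Lemma \ref{l:insert} to
the vertices of $S$ one at a time. At every stage $c^*$ is used at most
$K|S|\leq n/(800d\ell)$ times, so the lemma remains applicable. We end
with an $L$-coloring of $G$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:onepoint}]
If $r=1$, take $p=0$. Otherwise let
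$p_0=\max\{n^{1/7},2r\ln n\}/n$, which is
$o\left(n^{-1/2}(\ln n)^{-4}\right)$. The difference
\begin{equation*}
\Prob{\ch(\Gnp)<r}-\Prob{\ch(\Gnp)>r}
\end{equation*}
is continuous in $p$ and equals $1$ at $p=0$. At $p=p_0$ we have
$k\geq d/(2\ell)>r$, so the difference is negative there by Lemma
\ref{l:lower}. Choose $p\leq p_0$ at which it vanishes. Two consecutive
integers cannot lie on opposite sides of $r$. By Theorem \ref{t:main},
the smaller of the two probabilities is therefore $o(1)$, and they are
equal.
\end{proof}

\section{Concluding remarks and open problems}\label{s:conclusion}
We have shown that two-point concentration holds for the choice number
of $\Gnp$ up to a polylogarithmic factor below $p=n^{-1/2}$. We end
with a by-product of the proof and with some questions that it leaves
open.
\begin{itemize}
\item The derivation of \eqref{e:base} works for every fixed
$0<\eta<1$ and every list size $k=(1+o(1))d/(2\ell)$, and it does not
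use \eqref{e:far}. For $k=\lceil d/(2(\lambda-2\eta))\rceil$ the right
side of \eqref{e:base} exceeds $n$, which is already a contradiction.
Together with Lemma \ref{l:lower}, this shows that for
$n^{1/7}\leq d\leq n^{1/2}$ w.h.p.
\begin{equation*}
\ch(\Gnp)=\frac d{2(\ln d-\ln\ln d-\ln2+o(1))}.
\end{equation*}
In this range it replaces the error term $O(1)$ given by
\cite{GuoWan26} with $o(1)$.
\item The integer $t$ in Theorem \ref{t:main} is defined implicitly,
and we do not show that it agrees with the one in Theorem \ref{t:AK}.
Alon, Krivelevich and Sudakov \cite{AKS99} suggested that w.h.p.\ the
choice number and the chromatic number may even be equal. For
$n^{1/7}\leq d\leq n^{1/2}$, Lemma \ref{l:lower} and Proposition
\ref{p:far} (whose proof works for any fixed $0<\eta<1$) reduce this to
list assignments in which some color is missing from only $o(n/\ln n)$
lists.
\item We have not optimized the power of the logarithm, but the
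exponent $1/2$ is a real limit of the method. The martingale leaves
about $\sqrt n$ exceptional vertices, and they must be absorbed by one
color class, which has only $O(p^{-1}\ln n)$ vertices. Is $\ch(\Gnp)$
concentrated on two values for $p=n^{-c}$ with some constant $c<1/2$?
\item Our recoloring uses the lists in advance and changes earlier
decisions. It therefore says nothing about the online choice number
studied in \cite{GuoWan26}. Does Theorem \ref{t:main} hold for that
parameter as well?
\end{itemize}

\end{document}
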